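\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bd}{{\bar d}}

\begin{document}

\title[Profile decomposition for the limiting embeddings]{Profile decomposition in Orlicz spaces for the limiting Sobolev and Besov embeddings}
\author{Claude}
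\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the lack of compactness of the embedding of $H^{d/p,p}(\R^d)$, and more generally of $B^{d/r}_{r,p}(\R^d)$, into the Orlicz space $\exp L^{p'}$, for all $d\geq1$, $1<p<\infty$ and $r<\infty$. The sequences are only assumed to be bounded. This extends the theorem of H.~Bahouri and G.~Perelman, which concerns $p=2$, even dimensions and sequences compact at infinity. We also obtain the sharp energy estimate, compute the limit of the Orlicz norm from the profiles, and characterize the rearrangement invariant spaces in which the remainder vanishes. The proof rests on a two-sided comparison between the decreasing rearrangement of a function and its low frequency cut-offs.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Setting of the problem and main result}
Let $d\geq 1$, $1<p<\infty$ and $p'=p/(p-1)$. The space $H^{d/p,p}(\R^d)$ consists of the functions $u\in L^p$ such that $|D|^{d/p}u\in L^p$. It contains unbounded functions, but its elements are exponentially integrable. We measure this in two ways.

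\begin{defi}
For an integer $m\geq1$, let $\phi_m(s):=\sum_{k\geq m}s^{kp'}/k!$. The Orlicz space $\cL_m$ is defined by the norm
$$\|u\|_{\cL_m}:=\inf\Big\{\lambda>0:\ \int_{\R^d}\phi_m(|u|/\lambda)\,dx\leq1\Big\}.$$
Let $u^*(\tau):=\inf\{\lambda\geq 0:|\{|u|>\lambda\}|\leq\tau\}$ be the decreasing rearrangement of $u$. For $p\leq q\leq\infty$ we set
$$\|u\|_{Z_q}:=\big\|(1+t)^{-1/p'}u^*(\e^{-dt})\big\|_{L^q(\R_+,\,dt/(1+t))}.$$
\end{defi}

The $Z_q$ are Lorentz--Zygmund spaces. The largest one, $Z_\infty$, is the local version of $\exp L^{p'}$. The smallest one, $Z_p$, is the space of Brezis--Wainger and Hansson. It is classical that $H^{d/p,p}$ embeds into $Z_p$, and into $\cL_m$ when $mp'\geq p$ (see \cite{Tru,M,A,BW,Ha}). These embeddings are not compact, because of translations and of the concentrating functions of Moser \cite{M,Lions}. To describe this defect we use the vocabulary of \cite{BMM1,BP}.

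\begin{defi}\label{orth}
A \emph{scale} is a sequence $\ua=(\alpha_n)$ of positive numbers tending to infinity, a \emph{core} is a sequence $\ux=(x_n)$ in $\R^d$, and a \emph{profile} is an element of $L^p(\R_+)$, extended by $0$ to $\R$. Two scales $\ua$, $\ua'$ are \emph{orthogonal} if $|\log(\alpha_n/\alpha_n')|\to\infty$. Given a scale and two cores, we write
$$a(\ua;\ux,\uy):=\lim_{n\to\infty}\frac1{\alpha_n}\log_+\frac1{|x_n-y_n|}\in[0,\infty]$$
when the limit exists. Two triplets $(\ua,\ux,\varphi)$ and $(\ua',\uy,\tilde\varphi)$ are \emph{orthogonal} if their scales are orthogonal, or if $\ua=\ua'$, $a=a(\ua;\ux,\uy)$ is finite and one of the two profiles vanishes on $(0,a)$.
\end{defi}

Let $\omega$ be the measure of $\Sp^{d-1}$. H.~Bahouri and G.~Perelman proved the following result.

\begin{thm}[\cite{BP}]\label{thBP}
Let $d=2N$ and $p=2$. Assume that $u_n\rightharpoonup0$ in $H^N(\R^{2N})$, that $\limsup\|u_n\|_{\cL_1}>0$, and that $\limsup_n\|u_n\|_{L^2(|x|\geq L)}\to0$ as $L\to\infty$. Then, along a subsequence, there are pairwise orthogonal triplets such that
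$$u_n(x)=\sum_{j=1}^\ell\frac{(2\pi)^{-N}}{\sqrt{\omega\alpha^j_n}}\int_{|\xi|\geq1}\frac{\e^{i(x-x_n^j)\cdot\xi}}{|\xi|^{2N}}\,\varphi^j\Big(\frac{\log|\xi|}{\alpha_n^j}\Big)d\xi+R_n^\ell(x),$$
where $\limsup_n\|R_n^\ell\|_{\cL_1}\to0$ as $\ell\to\infty$, and
$$\|u_n\|_{\dot H^N}^2=\sum_{j\leq\ell}\|\varphi^j\|_{L^2}^2+\|R^\ell_n\|_{\dot H^N}^2+o(1).$$
\end{thm}

The case $N=1$ is due to Bahouri, Majdoub and Masmoudi \cite{BMM,BMM1}. Ben Ayed and Zghal treated radial sequences in $H^2(\R^4)$ \cite{BZ1} and the targets $\cL_m$ for $H^1(\R^2)$ \cite{BZ2}. Adimurthi and Tintarev \cite{AT} studied $H^1_0$ of a bounded planar domain. They obtained remainders that are small in $Z_q$ for $q>2$, and a counterexample for $q=2$. Radial sequences in $W^{1,d}_0$ of a ball were decomposed in \cite{AOT}.

To our knowledge, no decomposition was available for non-radial sequences when $p\neq2$, even in $W^{1,d}(\R^d)$. The non-radial arguments just quoted all use Hilbertian orthogonality, combined with symmetrization in \cite{BMM1,BZ2}, with the maps $z\mapsto z^j$ in \cite{AT}, and with Plancherel's formula in \cite{BP}.

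\medskip
We shall treat all dimensions and all exponents, with no assumption other than boundedness. Fix $\theta\in C_c^\infty((0,1))$ with $\theta\geq0$ and $\int\theta=1$. For $t\in\R$, define the Fourier multipliers
$$\Delta_t:=\theta(\log|D|-t),\qquad S_t:=\int_{-\infty}^t\Delta_\tau\,d\tau .$$
The symbol of $S_t$ equals $1$ for $|\xi|\leq\e^t$ and $0$ for $|\xi|\geq\e^{t+1}$. For $1\leq r<\infty$, the Besov space $B:=B^{d/r}_{r,p}(\R^d)$ is the set of $u\in L^r$ such that
$$\|u\|_B:=\|S_0u\|_{r}+\Big(\int_0^\infty\big(\e^{td/r}\|\Delta_tu\|_{r}\big)^pdt\Big)^{1/p}<\infty ,$$
where $\|\cdot\|_r$ is the $L^r$ norm. By Jawerth's embedding \cite{J}, the Triebel--Lizorkin space $F^{d/p}_{p,q}$ embeds into $B$ for all $0<q\leq\infty$ as soon as $r>p$. This applies in particular to $H^{d/p,p}=F^{d/p}_{p,2}$.

Our elementary concentrations are the functions
\begin{equation}\label{bubble}
g_{\alpha,\varphi}(x):=\int_0^\infty\varphi_\alpha(t)\,\Theta(\e^tx)\,dt,\qquad \varphi_\alpha(t):=\alpha^{-1/p}\varphi(t/\alpha),
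\end{equation}
where
$$\Theta(x):=\frac1\omega\int_{\R^d}\e^{ix\cdot\xi}\,\theta(\log|\xi|)\,\frac{d\xi}{|\xi|^d}.$$
Note that $\Theta$ is a radial Schwartz function and that $|\Theta|\leq\Theta(0)=1$. We say that a remainder $(R^\ell_n)$ \emph{vanishes in} $Y$ if $\limsup_n\|R_n^\ell\|_Y\to0$ as $\ell\to\infty$. Here is the main result.

\begin{thm}\label{main}
Let $d\geq1$, $1<p<\infty$, $1\leq r<\infty$, and let $(u_n)$ be bounded in $B^{d/r}_{r,p}(\R^d)$. Along a subsequence, we have for all $\ell$
\begin{equation}\label{dec}
u_n=\sum_{j\in\cT,\,j\leq\ell}U^j(\cdot-x_n^j)+\sum_{j\in\cC,\,j\leq\ell}g_{\alpha_n^j,\varphi^j}(\cdot-x_n^j)+R_n^\ell ,
\end{equation}
where $\cT$ and $\cC$ are disjoint, possibly empty, sets of positive integers, and the following properties hold.
\begin{enumerate}
\item For $j\in\cT$, $u_n(x_n^j+\cdot)\to U^j\in B$ in $\cS'$. For $i\ne j$ in $\cT$, $|x_n^i-x_n^j|\to\infty$.
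\item The triplets $(\ua^j,\ux^j,\varphi^j)$, $j\in\cC$, are pairwise orthogonal. With $a^{ij}:=a(\ua^j;\ux^i,\ux^j)$, we have for all $s>0$
$$\frac{S_{\alpha_n^js}u_n(x_n^j)}{(\alpha_n^j)^{1/p'}}\longrightarrow\Psi^j(s):=\sum_{i\in\cC,\ i\leq j,\ \ua^i=\ua^j}\ \int_0^{\min(s,a^{ij})}\varphi^i(t)\,dt .$$
\item $\limsup_n\|R_n^\ell\|_B\leq C\limsup_n\|u_n\|_B$, with $C$ independent of $\ell$.
\item The remainder vanishes in $Z_q$ for all $p<q\leq\infty$.
\item Let $\sigma_0\in[1,r]$ be such that $(u_n)$ is bounded in $L^{\sigma_0}$ (one may always take $\sigma_0=r$). For $\sigma_0\leq\sigma<\infty$,
\begin{equation}\label{mass}
\|u_n\|_\sigma^\sigma=\sum_{j\in\cT,\,j\leq\ell}\|U^j\|_\sigma^\sigma+\|R_n^\ell\|_\sigma^\sigma+o(1).
\end{equation}
The remainder vanishes in $L^\sigma$ if $\sigma>\sigma_0$, and in $\cL_m$ if $mp'>\sigma_0$. If $mp'=\sigma_0$, it vanishes in $\cL_m$ if and only if $\|u_n\|_{\sigma_0}^{\sigma_0}\to\sum_{j\in\cT}\|U^j\|_{\sigma_0}^{\sigma_0}$.
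\end{enumerate}
\end{thm}

The next two propositions are proved in the Appendix. The first identifies the functions \eqref{bubble} with generalized Moser functions. The second shows that the range of $q$ in (4) is optimal.

\begin{prop}\label{moser}
Let $\varphi$ be a profile and $\psi(s):=\int_0^s\varphi$. As $\alpha\to\infty$,
$$g_{\alpha,\varphi}(x)-\alpha^{1/p'}\psi\Big(\frac{\log_+(1/|x|)}{\alpha}\Big)\longrightarrow0\quad\text{in }L^1\cap L^\infty(\R^d).$$
\end{prop}

\begin{prop}\label{target}
Let $Y$ be a rearrangement invariant Banach function space on $(0,1)$, and put $\|u\|_Y:=\|u^*\|_{Y(0,1)}$. The remainder in Theorem \ref{main} vanishes in $Y$ for every bounded sequence of $B$ if and only if, for each $\varepsilon>0$, there is $C_\varepsilon$ such that
\begin{equation}\label{Y}
\|f\|_Y\leq\varepsilon\|f\|_{Z_p}+C_\varepsilon\|f\|_{Z_\infty}\quad\text{for all measurable }f.
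\end{equation}
The same equivalence holds for bounded sequences of $H^{d/p,p}$. Condition \eqref{Y} fails for $Y=Z_p$.
\end{prop}

We now turn to the energy. We consider a space $X$ and an operator $A:X\to L^p(\R^\bd)$ of one of the following two types.
\begin{itemize}
\item[(I)] $X=H^{d/p,p}$, $\bd=d$ and $A=\nabla^\nu|D|^{d/p-\nu}$ for some integer $\nu\geq0$. Thus $A$ has the symbol $A(\xi)=(i\xi)^{\otimes\nu}|\xi|^{d/p-\nu}$. Tensors carry the Euclidean norm.
\item[(II)] $p>d$, $X=W^{d/p,p}=B^{d/p}_{p,p}$, $\bd=2d$ and
$$Au(x,y)=\frac{u(x)-u(y)}{|x-y|^{2d/p}},$$
so that $\|Au\|_p$ is the Gagliardo seminorm.
\end{itemize}
In both cases $\|u\|_p+\|Au\|_p$ is an equivalent norm on $X$, and Theorem \ref{main} applies with any $r>p$ and with $\sigma_0=p$. Set
$$\kappa:=A\Big(\log\frac1{|\cdot|}\Big),\qquad K_A:=\int_{\Sp^{\bd-1}}|\kappa|^p\in(0,\infty).$$
The function $\kappa$ is homogeneous of degree $-\bd/p$. In Case (I) it is understood as the inverse Fourier transform of $(2\pi)^d\omega^{-1}A(\xi)|\xi|^{-d}$. For instance, $K_A=\omega$ when $p=d$ and $A=\nabla$.

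\begin{thm}\label{energy}
Let $(u_n)$ be bounded in $X$ and decomposed as in Theorem \ref{main}. All the terms of \eqref{dec} belong to $X$, $\sup_\ell\limsup_n\|R_n^\ell\|_X<\infty$, and
\begin{equation}\label{en}
E:=\sum_{j\in\cT}\|AU^j\|_p^p+K_A\sum_{j\in\cC}\|\varphi^j\|_p^p\leq\liminf_{n\to\infty}\|Au_n\|_p^p .
\end{equation}
Moreover, $(AR_n^\ell)$ vanishes in $L^p$ if and only if $\|Au_n\|_p^p\to E$. If $p=2$, then for all $\ell$
\begin{equation}\label{pyth}
\|Au_n\|_2^2=\sum_{j\in\cT,\,j\leq\ell}\|AU^j\|_2^2+K_A\sum_{j\in\cC,\,j\leq\ell}\|\varphi^j\|_2^2+\|AR_n^\ell\|_2^2+o(1).
\end{equation}
\end{thm}

The decomposition also determines the size of $u_n$.

\begin{thm}\label{size}
In the setting of Theorem \ref{main}, let $\ua$ be a scale which is equal or orthogonal to each $\ua^j$. Then, for all $s>0$ and with $\sup\emptyset=0$,
\begin{equation}\label{rearr}
\alpha_n^{-1/p'}u_n^*(\e^{-d\alpha_ns})\longrightarrow\sup\big\{|\Psi^j(s')|:\ \ua^j=\ua,\ s'\leq s\big\}.
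\end{equation}
Let $mp'\geq\sigma_0$, and extract so that $\mathfrak m:=\lim\|u_n\|_{mp'}^{mp'}-\sum_{j\in\cT}\|U^j\|_{mp'}^{mp'}$ exists (it is $0$ if $mp'>\sigma_0$). Set
$$\lambda_c:=\sup_{j\in\cC}\,\sup_{s>0}\frac{|\Psi^j(s)|}{(ds)^{1/p'}},\qquad
F(\lambda):=\frac{\mathfrak m}{m!\,\lambda^{mp'}}+\sum_{j\in\cT}\int_{\R^d}\phi_m\Big(\frac{|U^j|}\lambda\Big)dx .$$
Then $\int\phi_m(|u_n|/\lambda)\,dx$ tends to $F(\lambda)<\infty$ if $\lambda>\lambda_c$, and to $\infty$ if $\lambda<\lambda_c$. Consequently
\begin{equation}\label{limnorm}
\|u_n\|_{\cL_m}\longrightarrow\max\big(\lambda_c,\ \inf\{\lambda>0:F(\lambda)\leq1\}\big).
\end{equation}
\end{thm}

At the critical exponent, only Moser's sequence can contribute to the exponential integral by concentration.

\begin{cor}\label{crit}
Let $\beta_A:=dK_A^{1/(p-1)}$ and $mp'\geq p$. Let $(u_n)$ be bounded in $X$ with $\|Au_n\|_p\leq1$. Along a subsequence, one of the following holds:
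\begin{itemize}
\item there is $\beta'>\beta_A$ such that $\int\phi_m(\beta^{1/p'}|u_n|)\,dx\to F(\beta^{-1/p'})<\infty$ for all $0<\beta<\beta'$;
\item there are a scale $\ua$, a core $\ux$ and a constant $c$ with $|c|=K_A^{-1/p}$ such that
$$\big\|A\big(u_n-c\,g_{\alpha_n,\one_{(0,1)}}(\cdot-x_n)\big)\big\|_p\longrightarrow0.$$
\end{itemize}
\end{cor}

\begin{rems}\quad
\begin{itemize}
\item Theorem \ref{thBP} is the case $d=2N$, $p=2$, $m=1$, $A=|D|^N$. Its assumptions force $u_n\to0$ in $L^2$, so no nonzero $U^j$ occurs and the criterion in (5) is met. Moreover
$$\widehat{g_{\alpha,\varphi}}(\xi)=(2\pi)^d\omega^{-1}|\xi|^{-d}(\theta*\varphi_\alpha)(\log|\xi|),$$
and $\theta*\varphi_\alpha-\varphi_\alpha\to0$ in $L^2$. Hence $K_A=(2\pi)^d/\omega$, and $K_A^{-1/2}g_{\alpha_n,\varphi}$ differs from the corresponding term in Theorem \ref{thBP} by $o(1)$ in $H^N$.
\item The constant in \eqref{en} is optimal, since equality holds for $u_n=g_{\alpha_n,\varphi}$. The analogue of \eqref{pyth} is false for every $p\neq2$. Theorem \ref{main} is false for $p=\infty$ and for $r=\infty$. The counterexamples are in Section \ref{limits}. For $p\leq1$ the space $B$ consists of bounded functions, and for $r<1$ it embeds into $B^d_{1,p}$.
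\item For $p=2$ and concentrations with pairwise orthogonal scales, \eqref{limnorm} goes back to \cite{BMM}. When scales coincide, the norm of a sum need not behave like the largest norm of its terms, as is recalled in \cite{BZ2}. The cumulated profiles $\Psi^j$ account for this.
\item The number $\beta_A$ is the sharp exponent found by Moser \cite{M} and Adams \cite{A}, by Shafrir and Spector \cite{SS} for the full tensor of derivatives, and by Le and Wei \cite{LW} in Case (II). We do not use their inequalities. For $H_0^1$ of a bounded planar domain, Corollary \ref{crit} gives back the main theorem of \cite{AT}.
\end{itemize}
\end{rems}

\subsection{Layout of the paper}
Section \ref{back} contains the tools. Theorem \ref{main} is proved in Section \ref{proofmain}, Theorem \ref{energy} in Section \ref{proofen}, and Theorem \ref{size} and Corollary \ref{crit} in Section \ref{proofsize}. The two propositions and the counterexamples are in Section \ref{app}.

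The notation $f\lesssim g$ means $f\leq Cg$, where $C$ may depend on $d$, $\theta$ and the exponents, but not on $n$ or $\ell$. Subsequences are not relabelled, and $o(1)$ refers to $n\to\infty$ with $\ell$ fixed.

\section{Background material}\label{back}

\subsection{Rearrangements and low frequency cut-offs}
We shall use the weaker norm
$$\|u\|_*:=\|S_0u\|_r+\sup_{t\geq0}\e^{td/r}\|\Delta_tu\|_r .$$
We have $u=S_tu+\int_t^\infty\Delta_\tau u\,d\tau$. Since $\Delta_t\Delta_\tau=0$ for $|t-\tau|\geq1$ and $\Delta_tS_0=0$ for $t\geq1$, it follows that $\|u\|_r\lesssim\|u\|_*\lesssim\|u\|_B$. With Bernstein's inequalities we get, for $t\geq0$,
\begin{equation}\label{bern}
\begin{gathered}
\|S_0u\|_\infty+\|\Delta_tu\|_\infty\lesssim\|u\|_*,\qquad\|\nabla S_tu\|_\infty\lesssim\e^t\|u\|_*,\\
\|u-S_tu\|_r\lesssim\e^{-td/r}\|u\|_*,
\end{gathered}
\end{equation}
and also
\begin{equation}\label{bern2}
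\int_\R\|\Delta_tu\|_\infty^p\,dt\lesssim\|u\|_B^p .
\end{equation}
H\"older's inequality then gives
\begin{equation}\label{mu}
\mu(u):=\sup_{t\geq0}(1+t)^{-1/p'}\|S_tu\|_\infty\lesssim\|u\|_B .
\end{equation}
By \eqref{bern} and Ascoli's theorem, a bounded sequence $(w_n)$ of $B$ has a subsequence which converges in $L^r_{\rm loc}$ and in $\cS'$ to some $W$. Then $S_tw_n\to S_tW$ and $\Delta_tw_n\to\Delta_tW$ pointwise, and $W\in B$ by Fatou's lemma.

The next lemma locates the large values of a function. The idea of comparing a function with its averages for this purpose is taken from \cite{So,AT}. What matters here is that the comparison is two-sided and has leading constant one.

\begin{lem}\label{key}
For all $t,T\geq0$,
\begin{align}
u^*(\e^{-dt})&\leq\|S_{t+T}u\|_\infty+C\e^{-Td/r}\|u\|_*,\label{up}\\
\big|u^*(\e^{-dt})-\|S_tu\|_\infty\big|&\leq C\|u\|_*.\label{two}
\end{align}
\end{lem}

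\begin{proof}
By \eqref{bern} and Chebyshev's inequality,
\begin{equation}\label{cheb}
\big|\{|u-S_{t+T}u|>C\e^{-Td/r}\|u\|_*\}\big|\leq\e^{-dt}.
\end{equation}
This proves \eqref{up}, and one half of \eqref{two} by taking $T=0$. Now fix $x$ and consider the ball of center $x$ and measure $3\e^{-dt}$. On this ball $|S_tu|\geq|S_tu(x)|-C\|u\|_*$, by the gradient bound in \eqref{bern}. By \eqref{cheb} with $T=0$, we have $|u|\geq|S_tu(x)|-C'\|u\|_*$ on a set of measure at least $2\e^{-dt}$. Hence $u^*(\e^{-dt})\geq|S_tu(x)|-C'\|u\|_*$.
\end{proof}

\begin{cor}
For $u\in B$, $T\geq0$ and $1\leq\sigma_0<\sigma<\infty$,
\begin{align}
\|u\|_{Z_\infty}&\leq(1+T)^{1/p'}\mu(u)+C\e^{-Td/r}\|u\|_B,\label{refined}\\
\|u\|_{Z_q}&\lesssim\|u\|_B^{p/q}\|u\|_{Z_\infty}^{1-p/q}\qquad(p\leq q\leq\infty),\label{Zq}\\
\|u\|_\sigma^\sigma&\lesssim\|u\|_{Z_\infty}^\sigma+\|u\|_{Z_\infty}^{\sigma-\sigma_0}\|u\|_{\sigma_0}^{\sigma_0},\label{Ls}\\
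\|u\|_{mp'}&\lesssim\|u\|_{\cL_m}\lesssim\|u\|_{mp'}+\|u\|_{Z_\infty}.\label{Lm}
\end{align}
\end{cor}

\begin{proof}
Estimate \eqref{refined} follows from \eqref{up}. By \eqref{two},
$$u^*(\e^{-dt})\leq C\|u\|_*+\int_0^t\|\Delta_\tau u\|_\infty\,d\tau .$$
Hardy's inequality and \eqref{bern2} then give $\|u\|_{Z_p}\lesssim\|u\|_B$, a known embedding (see \cite{ET}). H\"older's inequality yields \eqref{Zq}.

For the last two lines, write the integrals in terms of $u^*$. Use the bound $u^*(\tau)\leq\|u\|_{Z_\infty}(1+\log(1/\tau))^{1/p'}$ for $\tau<1$, and $u^*(\tau)\leq\|u\|_{Z_\infty}$ for $\tau\geq1$. It remains to note that $\phi_m(s)\geq s^{mp'}/m!$ for all $s$, and $\phi_m(s)\leq2s^{mp'}$ for $s\leq1$.
\end{proof}

\subsection{Elementary concentrations}
For $h\in L^\rho(\R)$, $1<\rho<\infty$, put $h_{\alpha,\rho}(t):=\alpha^{-1/\rho}h(t/\alpha)$, so that $\varphi_\alpha=\varphi_{\alpha,p}$. These dilations preserve the $L^\rho$ norm, and they tend weakly to zero when $|\log\alpha|\to\infty$. By continuity of translations, for each fixed $v$,
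\begin{equation}\label{slow}
\|h_{\alpha,\rho}(\cdot+v)-h_{\alpha,\rho}\|_\rho\longrightarrow0\qquad(\alpha\to\infty).
\end{equation}

\begin{lem}\label{lembubble}
We have $\|g_{\alpha,\varphi}\|_B\lesssim\|\varphi\|_p$ and $\|g_{\alpha,\varphi}\|_*\lesssim\|\varphi_\alpha\|_\infty$. For $1\leq\sigma<\infty$, the norm $\|g_{\alpha,\varphi}\|_\sigma$ is $\lesssim\|\varphi\|_p$ and tends to $0$ as $\alpha\to\infty$. Moreover
\begin{equation}\label{block}
\big|\Delta_tg_{\alpha,\varphi}(x)-\varphi_\alpha(t)\Theta(\e^tx)\big|\leq\varepsilon_\alpha(t)(1+\e^t|x|)^{-d-1},
\end{equation}
where $\varepsilon_\alpha\to0$ in $L^p(\R)$ as $\alpha\to\infty$.
\end{lem}

\begin{proof}
The statement on $L^\sigma$ follows from $\|g_{\alpha,\varphi}\|_\sigma\lesssim\int_0^\infty|\varphi_\alpha(t)|\e^{-td/\sigma}dt$. Comparing Fourier transforms, we see that $\Delta_t[\Theta(\e^{t+v}\cdot)]=(\Delta_v\Theta)(\e^t\cdot)$, which is zero for $|v|\geq1$. Therefore
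$$\Delta_tg_{\alpha,\varphi}(x)=\int_{-1}^1\varphi_\alpha(t+v)\,(\Delta_v\Theta)(\e^tx)\,dv .$$
The functions $\Delta_v\Theta$ are bounded in $\cS$, and $\int_{-1}^1\Delta_v\Theta\,dv=\Theta$. This gives the two norm estimates. It also gives \eqref{block}, with $\varepsilon_\alpha(t)=C\int_{-1}^1|\varphi_\alpha(t+v)-\varphi_\alpha(t)|\,dv$. We conclude by \eqref{slow}.
\end{proof}

\subsection{Traces}
For $w\in B$, $\alpha>0$ and $x\in\R^d$, set
$$\Gamma_{\alpha,x}w(s):=\alpha^{1/p}\Delta_{\alpha s}w(x),\qquad s>0.$$
By \eqref{bern2}, $\|\Gamma_{\alpha,x}w\|_{L^p(\R_+)}\lesssim\|w\|_B$.

\begin{defi}
A bounded sequence $w=(w_n)$ of $B$ has \emph{trace} $\Phi$ at $(\ua,\ux)$ if $\Gamma_{\alpha_n,x_n}w_n\rightharpoonup\Phi$ in $L^p(\R_+)$. We also set $\eta(w):=\limsup_n\mu(w_n)$.
\end{defi}

The trace is linear in $w$, and it always exists along a subsequence.

\begin{lem}\label{trace}
Let $w$ be a bounded sequence of $B$.
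\begin{enumerate}
\item[(a)] If $w$ has trace $\Phi$ at $(\ua,\ux)$, then $\alpha_n^{-1/p'}S_{\alpha_ns}w_n(x_n)\to\int_0^s\Phi$, locally uniformly in $s\geq0$. In particular $|\int_0^s\Phi|\leq s^{1/p'}\eta(w)$.
\item[(b)] If $w$ has traces at $(\ua,\ux)$ and at $(\ua,\uy)$, and $a=a(\ua;\ux,\uy)$ exists, then the two traces agree on $(0,a)$.
\item[(c)] If $U\in B$, all the traces of a sequence $(U(\cdot-y_n))$ are zero.
\item[(d)] The trace of $(g_{\alpha_n,\varphi}(\cdot-x_n))$ at $(\ua',\uy)$ is zero if $\ua'$ is orthogonal to $\ua$. It equals $\varphi\one_{(0,a)}$ if $\ua'=\ua$ and $a=a(\ua;\ux,\uy)$ exists.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\int_0^s\Gamma_{\alpha,x}w=\alpha^{-1/p'}(S_{\alpha s}w(x)-S_0w(x))$. These primitives are equicontinuous by H\"older's inequality, and (a) follows. For $s<a$, \eqref{bern} gives
$$|S_{\alpha_ns}w_n(x_n)-S_{\alpha_ns}w_n(y_n)|\lesssim\e^{\alpha_ns}|x_n-y_n|\,\|w_n\|_*\to0,$$
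so (b) follows from (a). For (c), note that $\int_{\delta\alpha_n}^\infty\|\Delta_tU\|_\infty^pdt\to0$ for every $\delta>0$.

To prove (d), put $\gamma_n:=\alpha_n'/\alpha_n$. By \eqref{block}, the function whose weak limit we seek is
$$\gamma_n^{1/p}\varphi(\gamma_ns)\,\Theta\big(\e^{\alpha_n's}(y_n-x_n)\big),$$
up to $o(1)$ in $L^p$. If $|\log\gamma_n|\to\infty$, it is dominated by dilates of $|\varphi|$ which tend weakly to zero. If $\gamma_n=1$, the last factor tends to $1$ for $s<a$ and to $0$ for $s>a$, and dominated convergence applies.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{Scheme of the proof}
As in \cite{So,G}, the terms are removed one at a time. The selection is governed by $\mu$: we pick a frequency $\e^{t_n}$ and a point $x_n$ at which the supremum in \eqref{mu} is nearly reached. A bounded sequence $(t_n)$ produces a translated function, and an unbounded one produces a concentration. The second step replaces Hilbertian orthogonality. It uses a sampling inequality and its dual to get bounds that do not depend on the number of terms. In the last step, \eqref{refined} shows that the remainder vanishes.

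We denote by $G_n^j$ the term of index $j$ in \eqref{dec}, and put $R_n^0:=u_n$.

\subsection{Extraction of scales, cores and profiles}
Suppose that $G^1,\dots,G^\ell$ have been constructed, and that the following holds for all indices $i,j\leq\ell$.
\begin{itemize}
\item[(H1)] If $j\in\cT$, then $R_n^\ell(x_n^j+\cdot)\to0$ in $\cS'$. If $i\neq j$ are in $\cT$, then $|x_n^i-x_n^j|\to\infty$.
\item[(H2)] If $i<j$ are in $\cC$, their scales are orthogonal or equal. In the second case $a^{ij}$ exists and is finite, and $\varphi^j=0$ on $(0,a^{ij})$.
\item[(H3)] If $j\in\cC$, then $R^\ell$ has trace zero at $(\ua^j,\ux^j)$.
\end{itemize}
Let $\eta_\ell:=\eta(R^\ell)$. If $\eta_\ell=0$, the construction ends, and all later remainders equal $R^\ell$. Otherwise, along a subsequence, there are $t_n\geq0$ and $x_n\in\R^d$ such that
\begin{equation}\label{choice}
|S_{t_n}R_n^\ell(x_n)|\geq\tfrac12\eta_\ell(1+t_n)^{1/p'},\qquad t_n\to t_\infty\in[0,\infty].
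\end{equation}
We take $\ux^{\ell+1}:=(x_n)$ and distinguish two cases.

\medskip\noindent\emph{First case: $t_\infty<\infty$.}
We put $\ell+1$ in $\cT$ and, after extraction, let $U^{\ell+1}$ be the limit of $R_n^\ell(x_n+\cdot)$. By \eqref{bern}, $S_{t_n}R_n^\ell(x_n)\to S_{t_\infty}U^{\ell+1}(0)$. Hence \eqref{choice} and \eqref{mu} give
\begin{equation}\label{low1}
\eta_\ell\lesssim\|U^{\ell+1}\|_B .
\end{equation}
If $x_n-x_n^j$ had a bounded subsequence for some earlier $j\in\cT$, then (H1) would force $U^{\ell+1}=0$. So $|x_n-x_n^j|\to\infty$, and (H1) holds at rank $\ell+1$. Property (H2) is unchanged, and (H3) persists by Lemma \ref{trace}(c).

\medskip\noindent\emph{Second case: $t_\infty=\infty$.}
We put $\ell+1$ in $\cC$, and extract so that all the ratios $t_n/\alpha_n^i$ converge in $[0,\infty]$. If one of them has a limit $s_0\in(0,\infty)$, we take $\ua^{\ell+1}:=\ua^i$. If not, we take $\alpha_n^{\ell+1}:=t_n$ and $s_0:=1$. The new scale is equal or orthogonal to each earlier one.

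After a further extraction, $a^{i,\ell+1}$ exists whenever $\ua^i=\ua^{\ell+1}$, and $R^\ell$ has a trace at $(\ua^{\ell+1},\ux^{\ell+1})$. We call this trace $\varphi^{\ell+1}$. By \eqref{choice} and Lemma \ref{trace}(a), $|\int_0^{s_0}\varphi^{\ell+1}|\geq\frac12\eta_\ell s_0^{1/p'}$. Therefore
\begin{equation}\label{low2}
\eta_\ell\leq2\|\varphi^{\ell+1}\|_p .
\end{equation}
If $i\le \ell$ and $\ua^i=\ua^{\ell+1}$, then (H3) and Lemma \ref{trace}(b) show that $\varphi^{\ell+1}=0$ on $(0,a^{i,\ell+1})$. Since $\varphi^{\ell+1}\neq0$, we get $a^{i,\ell+1}<\infty$. This is (H2). By Lemma \ref{trace}(d), the trace of $G^{\ell+1}$ is $\varphi^{\ell+1}$ at $(\ua^{\ell+1},\ux^{\ell+1})$, and is zero at every earlier pair $(\ua^i,\ux^i)$. This gives (H3). Finally, (H1) persists because $G_n^{\ell+1}\to0$ in $L^r$.

\medskip
A diagonal extraction gives (H1)--(H3) and $\eta(R^\ell)\leq\eta_\ell$ for all $\ell$ along a single subsequence. Property (1) follows from (H1). By (H3) and Lemma \ref{trace}, the trace of $(u_n)$ at $(\ua^j,\ux^j)$ is
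\begin{equation}\label{Phi}
\Phi^j:=\sum_{i\in\cC,\ i\leq j,\ \ua^i=\ua^j}\varphi^i\one_{(0,a^{ij})},
\end{equation}
where $a^{jj}=\infty$. Together with (H2), this proves (2). Let $a^j$ be the largest of the numbers $a^{ij}$ with $i<j$ and $\ua^i=\ua^j$, and let $a^j:=0$ if there is none. Then
\begin{equation}\label{cut}
\varphi^j=\Phi^j\one_{(a^j,\infty)}.
\end{equation}

\subsection{Bounds independent of the number of terms}
Let $\Lambda:=\limsup\|u_n\|_B$ and $\rho:=\max(p,r)$.

\begin{lem}\label{unif}
We have $\limsup_n\|\sum_{j\leq\ell}G_n^j\|_B\lesssim\Lambda$ for all $\ell$, and
\begin{equation}\label{summ}
\sum_{j\in\cT}\|U^j\|_B^\rho+\sum_{j\in\cC}\|\varphi^j\|_p^\rho\lesssim\Lambda^\rho .
\end{equation}
\end{lem}

\begin{proof}
Fix $\ell$. All indices below are at most $\ell$. Let $V_n$ and $W_n$ be the first and the second sum in \eqref{dec}. Since $\rho\geq p$ and $\rho\geq r$, Minkowski's inequality gives
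\begin{equation}\label{mink}
\Big(\sum_j\|f_j\|_p^\rho\Big)^{1/\rho}\leq\Big\|\Big(\sum_j|f_j|^r\Big)^{1/r}\Big\|_p .
\end{equation}

\noindent\emph{Translations.} The cores move apart, so for each $t$
$$\lim_n\|\Delta_tV_n\|_r^r=\sum_{j\in\cT}\|\Delta_tU^j\|_r^r\leq\liminf_n\|\Delta_tu_n\|_r^r .$$
The inequality is Fatou's lemma on large balls centered at the $x_n^j$. The same relations hold with $S_0$ in place of $\Delta_t$. Dominated convergence and Fatou's lemma in $t$ give $\lim\|V_n\|_B\leq\Lambda$. With \eqref{mink}, they also give $\sum\|U^j\|_B^\rho\lesssim\Lambda^\rho$.

\medskip\noindent\emph{Concentrations.} Let $(z_j)$ be points at mutual distances at least $\e^{-t}$. For $\chi\in\cS$ we have $\sum_j|\chi(\e^t(x-z_j))|\leq C_\chi$, whatever the number of points. Write $\Delta_tu=\e^{td}\chi(\e^t\cdot)*\Delta_tu$, where $\widehat\chi=1$ on $\{|\xi|\leq\e\}$. H\"older's inequality gives
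\begin{equation}\label{samp}
\sum_j|\Delta_tu(z_j)|^r\lesssim\e^{td}\|\Delta_tu\|_r^r,
\end{equation}
and in the same way
\begin{equation}\label{synth}
\e^{td}\Big\|\sum_jc_j\Theta(\e^t(\cdot-z_j))\Big\|_r^r\lesssim\sum_j|c_j|^r .
\end{equation}
For $\delta>0$, let $I_j:=(a^j+\delta,1/\delta)$. By the definition of $a^j$, two facts hold for $n$ large:
\begin{itemize}
\item for each scale $\ua$ and each $s>0$, the points $x_n^j$ such that $\ua^j=\ua$ and $s\in I_j$ are at mutual distances at least $\e^{-\alpha_ns}$;
\item the intervals $(\delta\alpha_n,\alpha_n/\delta)$ attached to distinct scales are disjoint.
\end{itemize}
Summing over the distinct scales, define
$$\cE_\delta^p:=\sum_{\ua}\int_0^\infty\Big(\sum_{\ua^j=\ua}\one_{I_j}|\varphi^j|^r\Big)^{p/r}ds .$$
By \eqref{samp} and the change of variable $t=\alpha_ns$,
\begin{multline*}
\sum_{\ua}\int_0^\infty\Big(\sum_{\ua^j=\ua}\one_{I_j}|\Gamma_{\alpha_n,x_n^j}u_n|^r\Big)^{p/r}ds\\
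\lesssim\sum_{\ua}\int_{\delta\alpha_n}^{\alpha_n/\delta}\big(\e^{td/r}\|\Delta_tu_n\|_r\big)^pdt\leq\|u_n\|_B^p .
\end{multline*}
By \eqref{cut}, $\one_{I_j}\Gamma_{\alpha^j_n,x_n^j}u_n\rightharpoonup\one_{I_j}\varphi^j$. Weak lower semicontinuity yields $\cE_\delta\lesssim\Lambda$. Using \eqref{mink} and $\rho\geq p$, and letting $\delta\to0$, we get $\sum\|\varphi^j\|_p^\rho\lesssim\Lambda^\rho$. As $\ell$ is arbitrary, \eqref{summ} follows.

Let $W_n^\delta$ be defined like $W_n$, with $\one_{I_j}\varphi^j$ in place of $\varphi^j$. By Lemma \ref{lembubble},
$$\|W_n^\delta\|_B=\Big(\int_0^\infty\e^{tdp/r}\Big\|\sum_{j\in\cC}(\one_{I_j}\varphi^j)_{\alpha_n^j}(t)\,\Theta(\e^t(\cdot-x_n^j))\Big\|_r^pdt\Big)^{1/p}+o(1).$$
For a given $t$, the nonzero terms of the sum have the same scale, and their centers are at mutual distances at least $\e^{-t}$. Hence \eqref{synth} gives $\limsup_n\|W_n^\delta\|_B\lesssim\cE_\delta\lesssim\Lambda$. Finally $\|W_n-W_n^\delta\|_B\lesssim\sum_j\|(1-\one_{I_j})\varphi^j\|_p$, which tends to zero with $\delta$.
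\end{proof}

\subsection{Study of the remainder}
Lemma \ref{unif} proves (3). By \eqref{low1}, \eqref{low2} and \eqref{summ}, we have $\eta(R^\ell)\to0$. For every $T$, estimate \eqref{refined} gives
$$\limsup_n\|R_n^\ell\|_{Z_\infty}\leq(1+T)^{1/p'}\eta(R^\ell)+C\e^{-Td/r}\Lambda .$$
Letting $\ell\to\infty$ and then $T\to\infty$, we see that the remainder vanishes in $Z_\infty$. Property (4) follows from (3) and \eqref{Zq}.

By \eqref{Ls}, the sequence $(u_n)$ is bounded in $L^\sigma$ for all $\sigma_0\leq\sigma<\infty$. Hence $U^j\in L^\sigma$ and $u_n(x_n^j+\cdot)\to U^j$ in $L^\sigma_{\rm loc}$. Let $\Omega_n$ be the union of the balls of radius $L$ centered at the points $x_n^j$, for $j\in\cT$, $j\leq\ell$. Then
$$\int_{\Omega_n}\big(|u_n|^\sigma-|u_n-V_n|^\sigma\big)dx\longrightarrow\sum_{j\in\cT,\,j\leq\ell}\int_{|x|<L}|U^j|^\sigma dx .$$
Outside $\Omega_n$, the $L^\sigma$ norm of $V_n$ tends to zero as $L\to\infty$, uniformly in $n$. Since $W_n\to0$ in $L^\sigma$, we obtain \eqref{mass}. In particular $\limsup_n\|R_n^\ell\|_{\sigma_0}$ is bounded independently of $\ell$. The rest of (5) follows from \eqref{Ls}, \eqref{Lm} and \eqref{mass}. Theorem \ref{main} is proved. \qed

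\section{Proof of Theorem \ref{energy}}\label{proofen}

For $x\in\R^d$, let $\bar x:=x$ in Case (I) and $\bar x:=(x,x)$ in Case (II). Then
$$A[u(x+\cdot)]=Au(\bar x+\cdot),\qquad A[u(\lambda\,\cdot)]=\lambda^{\bd/p}(Au)(\lambda\,\cdot).$$
We write $\Sp:=\Sp^{\bd-1}$ and $J(v):=|v|^{p-2}\overline{v}$. The dot denotes the bilinear product of tensors.

\subsection{The energy of an elementary concentration}

\begin{lem}\label{loc}
Let $1<\rho<\infty$, let $Q$ be a function on $\R^\bd$, and put $Q_t:=\e^{t\bd/\rho}Q(\e^t\cdot)$. Assume that $[Q]:=\int_\R\|Q_v\|_{L^\rho(\Sp)}dv<\infty$. Set $Q^\flat:=\int_\R Q_t\,dt$ and $P_Qf:=\int_\R f(t)Q_t\,dt$. Then $\|P_Qf\|_\rho\leq[Q]\|f\|_\rho$. Moreover, for $h\in L^\rho(\R)$,
$$\big\|P_Qh_{\alpha,\rho}-h_{\alpha,\rho}(-\log|\cdot|)\,Q^\flat\big\|_\rho\longrightarrow0\qquad(\alpha\to\infty).$$
\end{lem}

\begin{proof}
Write $z=\e^{-\tau}\vartheta$ with $\vartheta\in\Sp$, so that $dz=|z|^\bd d\tau\,d\vartheta$. Then
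$$|z|^{\bd/\rho}P_Qf(z)=\int_\R f(\tau+v)Q_v(\vartheta)\,dv,\qquad|z|^{\bd/\rho}Q^\flat(z)=\int_\R Q_v(\vartheta)\,dv .$$
Both claims follow from Minkowski's inequality, the second one with the help of \eqref{slow} and dominated convergence.
\end{proof}

The lemma applies to $Q=A\Theta$ with $\rho=p$, and then $Q^\flat=\kappa$. In Case (I), $Q$ is a Schwartz function, and the identity $Q^\flat=\kappa$ is read on the Fourier transforms. In Case (II),
$$Q_v(x,y)=\frac{\Theta(\e^vx)-\Theta(\e^vy)}{|x-y|^{2d/p}}.$$
On $\Sp$ we have $|Q_v|\lesssim\e^{-|v|}|x-y|^{1-2d/p}$ if $v\leq0$. The same bound holds if $v\geq0$ and $|x-y|\leq1/2$, since the segment $[x,y]$ then stays away from $0$. The function $|x-y|^{1-2d/p}$ belongs to $L^p(\Sp)$ because $p>d$. If $v\geq0$, the $L^p$ norm of $Q_v$ on $\Sp\cap\{|x-y|\geq1/2\}$ is $O(\e^{-vd/p})$. Thus $[Q]<\infty$. Finally, $\int_\R(\Theta(\e^tx)-\Theta(\e^ty))\,dt=\log(|y|/|x|)$ by Frullani's formula.

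Since $Ag_{\alpha,\varphi}=P_Q\varphi_\alpha$, we conclude that $\|g_{\alpha,\varphi}\|_X\lesssim\|\varphi\|_p$ and that
\begin{equation}\label{model}
\|Ag_{\alpha,\varphi}-M_{\alpha,\varphi}\|_p\xrightarrow[\alpha\to\infty]{}0,\qquad M_{\alpha,\varphi}(z):=\varphi_\alpha(-\log|z|)\,\kappa(z).
\end{equation}
Polar coordinates give $\|M_{\alpha,\varphi}\|_p^p=K_A\|\varphi\|_p^p$.

\subsection{A duality formula}
The next lemma is an asymptotic form of the fact that $\log(1/|x|)$ is, up to a constant, a fundamental solution of the operator ${}^t\!A\,J(A\,\cdot)$. That fact was used to find sharp exponents in \cite{SS,LW}.

\begin{lem}\label{dual}
Let $(w_n)$ be bounded in $X$, with trace $\Phi$ at $(\ua,\ux)$, and let $\varphi$ be a profile. Then
$$\int_{\R^\bd}Aw_n(\bar x_n+z)\cdot J(M_{\alpha_n,\varphi}(z))\,dz\longrightarrow K_A\int_0^\infty\Phi\,J(\varphi)\,ds .$$
\end{lem}

\begin{proof}
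Call $\zeta$ \emph{equivariant} if, for all $O\in O(d)$, we have $\zeta(Oz)=O^{\otimes\nu}\zeta(z)$ in Case (I), and $\zeta(Ox,Oy)=\zeta(x,y)$ in Case (II). Let $\zeta$ be equivariant and homogeneous of degree $-\bd/p'$, with $\zeta|_\Sp\in L^{p'}$. Let $h\in L^{p'}(\R_+)$ and $h_n:=h_{\alpha_n,p'}$. We claim that
\begin{equation}\label{claim}
\int Aw_n(\bar x_n+z)\cdot\zeta(z)\,h_n(-\log|z|)\,dz\longrightarrow\Big(\int_\Sp\kappa\cdot\zeta\Big)\int_0^\infty\Phi h\,ds .
\end{equation}
The lemma is the case $\zeta=J(\kappa)$, $h=J(\varphi)$.

Both sides of \eqref{claim} are continuous with respect to $\zeta|_\Sp\in L^{p'}$, uniformly in $n$. By approximation and averaging over $O(d)$, we may assume that $\zeta|_\Sp$ is smooth and, in Case (II), that it vanishes near the diagonal $\{x=y\}$. Then $Q(z):=\theta(-\log|z|)\zeta(z)$ is a test function. It satisfies the assumption of Lemma \ref{loc} with $\rho=p'$, and $Q^\flat=\zeta$.

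Consider the function of $\xi$ given, according to the case, by
$$A(\xi)\cdot\widehat Q(-\xi)\qquad\text{or}\qquad\iint\frac{\e^{ix\cdot\xi}-\e^{iy\cdot\xi}}{|x-y|^{2d/p}}\,Q(x,y)\,dx\,dy .$$
It is radial by equivariance. It decays rapidly at infinity and is $O(|\xi|^{d/p})$ at the origin. So it has the form $b(\log|\xi|)$ with $b\in L^1(\R)$. For $w\in\cS$, Fourier inversion and scaling give
$$\int Aw(\bar x+z)\cdot Q_t(z)\,dz=b(\log|D|-t)w(x).$$
Let $f\in C_c(\R)$, and integrate this identity against $(\theta*f)(t)$. Since $b*(\theta*f)=\theta*(b*f)$, we obtain
\begin{equation}\label{ident}
\int Aw(\bar x+z)\cdot P_Q(\theta*f)(z)\,dz=\int_\R(b*f)(t)\,\Delta_tw(x)\,dt .
\end{equation}
By Lemma \ref{loc}, \eqref{bern2} and density, \eqref{ident} holds for all $w\in X$ and $f\in L^{p'}(\R)$.

Take $w=w_n$, $x=x_n$ and $f=h_n$. By \eqref{slow}, both $\theta*h_n-h_n$ and $b*h_n-(\int b)h_n$ tend to zero in $L^{p'}$. By Lemma \ref{loc}, the left side of \eqref{claim} therefore equals
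$$\Big(\int b\Big)\int_0^\infty h\,\Gamma_{\alpha_n,x_n}w_n\,ds+o(1),$$
which tends to $(\int b)\int\Phi h$. To identify the constant, apply this to $w_n=g_{\alpha_n,\one_{(0,1)}}$, $x_n=0$ and $h=\one_{(0,1)}$. Lemma \ref{trace}(d) and \eqref{model} give $\int b=\int_\Sp\kappa\cdot\zeta$.
\end{proof}

\subsection{End of the proof}
Since $X$ is reflexive, for $j\in\cT$ we have $U^j\in X$ and $Au_n(\bar x_n^j+\cdot)\rightharpoonup AU^j$ in $L^p$. Put
$$M_n^j:=AU^j(\cdot-\bar x_n^j)\quad(j\in\cT),\qquad M_n^j:=M_{\alpha_n^j,\varphi^j}(\cdot-\bar x_n^j)\quad(j\in\cC).$$
Then $AG_n^j-M_n^j\to0$ in $L^p$. The number $e_j:=\|M_n^j\|_p^p$ does not depend on $n$, and it is the term of index $j$ in \eqref{en}. Weak convergence for $j\in\cT$, and Lemma \ref{dual} with \eqref{cut} for $j\in\cC$, give
\begin{equation}\label{pair}
\int Au_n\cdot J(M_n^j)\,dz\longrightarrow e_j .
\end{equation}

We next show that
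\begin{equation}\label{disj}
\big\|\min(|M_n^i|,|M_n^j|)\big\|_p\longrightarrow0\qquad(i\neq j).
\end{equation}
We first make three replacements, at the cost of errors in $L^p$ that are arbitrarily small uniformly in $n$. Each $AU^j$ is replaced by a bounded function with compact support. The function $\kappa$ is replaced by a function of the same homogeneity which is bounded on $\Sp$. Each $\varphi^j$ is replaced by a bounded function supported in $(a^j+\delta,1/\delta)$. Up to exchanging $i$ and $j$, three cases occur.
\begin{itemize}
\item If $i,j\in\cT$, the supports are disjoint for $n$ large.
\item Suppose that $j\in\cC$, and that $i\in\cT$ or $\alpha_n^i=o(\alpha_n^j)$. Then $M_n^j$ is supported in a ball of radius $\e^{-\delta\alpha_n^j}$, while $\|M_n^i\|_\infty\leq\e^{o(\alpha_n^j)}$.
\item Suppose that $i<j$ and $\ua^i=\ua^j$, and let $L_n:=|\bar x_n^i-\bar x_n^j|$. Then $M_n^j$ is supported in the ball of center $\bar x^j_n$ and radius $\e^{-(a^{ij}+\delta)\alpha^j_n}=o(L_n)$. On this ball $|M_n^i|^p=O(L_n^{-\bd})$.
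\end{itemize}
In each case the integral of $|M_n^i|^p$ over the support of $M_n^j$ tends to zero, which proves \eqref{disj}.

By \eqref{disj}, the functions $M_n^j$, $j\leq\ell$, have disjoint supports up to errors that are $o(1)$ in $L^p$: at each point, keep only one of largest modulus. The same holds for the $J(M_n^j)$ in $L^{p'}$. With $E_\ell:=\sum_{j\leq\ell}e_j$, we get
\begin{equation}\label{add}
\Big\|\sum_{j\leq\ell}M_n^j\Big\|_p^p\longrightarrow E_\ell,\qquad\Big\|\sum_{j\leq\ell}J(M_n^j)\Big\|_{p'}^{p'}\longrightarrow E_\ell .
\end{equation}
Summing \eqref{pair} and applying H\"older's inequality gives $E_\ell\leq E_\ell^{1/p'}\liminf\|Au_n\|_p$. This proves \eqref{en}. Since
$$AR_n^\ell=Au_n-\sum_{j\leq\ell}M_n^j+o(1)\quad\text{in }L^p,$$
we have $\limsup_n\|AR_n^\ell\|_p\leq2\limsup_n\|Au_n\|_p$. With \eqref{mass} for $\sigma=p$, this bounds the remainder in $X$. When $p=2$, expanding the square and using \eqref{pair} and \eqref{add} gives \eqref{pyth}.

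If $(AR_n^\ell)$ vanishes in $L^p$, then $\|Au_n\|_p^p\to E$ by \eqref{add}. Conversely, \eqref{pair} and \eqref{add} show that
$$\liminf_n\Big\|Au_n+\sum_{j\leq\ell}M_n^j\Big\|_p\geq2E_\ell^{1/p}.$$
If $\|Au_n\|_p^p\to E=\lim E_\ell$, the uniform convexity of $L^p$ implies that $(AR_n^\ell)$ vanishes in $L^p$. \qed

\section{Proofs of Theorem \ref{size} and Corollary \ref{crit}}\label{proofsize}

\subsection{The rearrangement}
Let $\ua^j=\ua$ and $s'\leq s$. By \eqref{two},
$$u_n^*(\e^{-d\alpha_ns})\geq u_n^*(\e^{-d\alpha_ns'})\geq|S_{\alpha_ns'}u_n(x_n^j)|-O(1).$$
With property (2), this gives the lower bound in \eqref{rearr}.

For the upper bound, again by \eqref{two}, it suffices to bound any limit of $\alpha_n^{-1/p'}|S_{\alpha_ns}u_n(x_n)|$, taken along any subsequence and for any core $\ux$. We may assume that $(u_n)$ has a trace $\Phi$ at $(\ua,\ux)$, so that this limit is $|\int_0^s\Phi|$. We may also assume that $c_j:=a(\ua;\ux,\ux^j)$ exists whenever $\ua^j=\ua$.

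Fix $\ell$, and let $i$ maximize $c_j$ among the indices $j\leq\ell$ with $\ua^j=\ua$. By Lemma \ref{trace}(c) and (d), the trace of $\sum_{j\leq\ell}G^j$ at $(\ua,\ux)$ vanishes on $(c_i,\infty)$. By Lemma \ref{trace}(b) and (H3), it equals $\Phi^i$ on $(0,c_i)$. Applying Lemma \ref{trace}(a) to $R^\ell$, we get
$$\Big|\int_0^s\Phi\Big|\leq|\Psi^i(\min(s,c_i))|+s^{1/p'}\eta(R^\ell).$$
If there is no such index, the first term on the right is absent. Letting $\ell\to\infty$ proves \eqref{rearr}.

\subsection{The Orlicz norm}
Note that $\lambda_c<\infty$ by Lemma \ref{trace}(a). If $\lambda<\lambda_c$, choose $j$ and $s$ with $|\Psi^j(s)|>\lambda(ds)^{1/p'}$, and put $\tau_n:=\e^{-d\alpha_n^js}$. By \eqref{rearr},
$$\int\phi_m(|u_n|/\lambda)\,dx\geq\tau_n\,\phi_m(u_n^*(\tau_n)/\lambda)\longrightarrow\infty .$$

Now let $\lambda>\lambda_1>\lambda_2>\lambda_c$. We claim that there is $T$ such that
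\begin{equation}\label{tail}
u_n^*(\e^{-dt})\leq\lambda_2(dt)^{1/p'}\qquad\text{for all }n\geq T,\ t\geq T.
\end{equation}
Otherwise the reverse inequality holds along a subsequence, at points $t_n\to\infty$. After a diagonal extraction, $t_n/\alpha_n\to s_0\in(0,\infty)$ for some scale $\ua$ which is equal or orthogonal to each $\ua^j$. For every $s>s_0$, \eqref{rearr} then gives $\lambda_2(ds_0)^{1/p'}\leq\lambda_c(ds)^{1/p'}$. This is false for $s$ close to $s_0$, and the claim follows.

By \eqref{tail}, for $n\geq T$ and $\tau\leq\e^{-dT}$ we have $\phi_m(u_n^*(\tau)/\lambda_1)\leq\tau^{-(\lambda_2/\lambda_1)^{p'}}$. For $\tau\geq\e^{-dT}$, the values $u_n^*(\tau)$ are uniformly bounded, so $\phi_m(u_n^*/\lambda_1)\leq C(u_n^*)^{mp'}$. Hence $\int\phi_m(|u_n|/\lambda_1)\,dx$ is bounded for $n\geq T$. In the series
$$\int\phi_m(|u_n|/\lambda)\,dx=\sum_{k\geq m}\frac{\|u_n\|_{kp'}^{kp'}}{k!\,\lambda^{kp'}},$$
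the term of index $k$ is therefore at most $C(\lambda_1/\lambda)^{kp'}$. By property (5), $\|u_n\|_{kp'}^{kp'}\to\sum_{j\in\cT}\|U^j\|_{kp'}^{kp'}$ for $k>m$. By dominated convergence, the series tends to $F(\lambda)<\infty$.

Finally, $F(\lambda)\leq(\lambda'/\lambda)^{p'}F(\lambda')$ whenever $\lambda>\lambda'$. So the limit of the integrals is less than $1$ if $\lambda$ exceeds the right side of \eqref{limnorm}. It is greater than $1$ if $\lambda\neq\lambda_c$ is smaller than that number. This proves \eqref{limnorm}. \qed

\subsection{Proof of Corollary \ref{crit}}
We have $\beta_A^{-1/p'}=d^{-1/p'}K_A^{-1/p}$. If $\lambda_c<\beta_A^{-1/p'}$, Theorem \ref{size} gives the first alternative. Otherwise, property (2) and a diagonal choice provide a subsequence, a scale $\ua$ and a core $\ux$ such that
$$\liminf_n\alpha_n^{-1/p'}|S_{\alpha_n}u_n(x_n)|\geq K_A^{-1/p}.$$
We may assume that $(u_n)$ has a trace $\Phi$ at $(\ua,\ux)$. Then $\int_0^1\Phi=Lc$, with $L\geq1$ and $|c|=K_A^{-1/p}$. Take $\varphi:=c\one_{(0,1)}$. The functions $M_{\alpha_n,\varphi}$ and $J(M_{\alpha_n,\varphi})$ have norm one in $L^p$ and $L^{p'}$ respectively. By Lemma \ref{dual},
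$$\int Au_n(\bar x_n+z)\cdot J(M_{\alpha_n,\varphi})\,dz\longrightarrow K_A|c|^pL\geq1 .$$
Thus $\|Au_n(\bar x_n+\cdot)+M_{\alpha_n,\varphi}\|_p\to2$. By uniform convexity, $Au_n(\bar x_n+\cdot)-M_{\alpha_n,\varphi}\to0$ in $L^p$. In view of \eqref{model}, this is the second alternative. \qed

\section{Appendix}\label{app}

\subsection{Link with the example of Moser}
\begin{proof}[Proof of Proposition \ref{moser}]
The difference equals $\int_0^\infty\varphi_\alpha(t)\,\Xi(\e^tx)\,dt$, where $\Xi:=\Theta-\one_{\{|y|\leq1\}}$. Since $|\Xi(y)|\lesssim\min(|y|,|y|^{-d-1})$, the norm of this integral in $L^1\cap L^\infty$ is bounded both by $C\|\varphi\|_p$ and by $C\alpha^{-1/p}\|\varphi\|_\infty$. We conclude by the density of bounded functions in $L^p$.
\end{proof}

\subsection{The admissible targets}
\begin{proof}[Proof of Proposition \ref{target}]
The remainders are bounded in $Z_p$, by (3) and \eqref{Zq}, and they vanish in $Z_\infty$. So \eqref{Y} is sufficient.

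Suppose that \eqref{Y} fails. Then there are $\varepsilon>0$ and nonnegative nonincreasing functions $f_n$ on $(0,1)$ such that $\|f_n\|_Y>\varepsilon\|f_n\|_{Z_p}+n\|f_n\|_{Z_\infty}$. By the Fatou property we may truncate $f_n$, and then normalize so that $\|f_n\|_Y=1$. Put
$$h_n(t):=f_n(\e^{-dt}),\qquad\varphi_n(t):=\frac{h_n(2t)}{1+t},\qquad u_n:=g_{1,\varphi_n}.$$
We have $\|\varphi_n\|_p\lesssim1/\varepsilon$ and $0\leq\varphi_n(t)\lesssim n^{-1}(1+t)^{-1/p}$. Hence $(u_n)$ is bounded in $B$ and in $H^{d/p,p}$, and $\|u_n\|_*\lesssim1/n$.

The function $S_t[\Theta(\e^\tau\cdot)]$ has a nonnegative Fourier transform. Its value at the origin lies in $[0,1]$. It equals $1$ for $\tau\leq t-1$ and $0$ for $\tau\geq t+1$. Therefore
$$\int_0^{(t-1)_+}\varphi_n\leq\|S_tu_n\|_\infty\leq\int_0^{t+1}\varphi_n .$$
The upper bound gives $\mu(u_n)\lesssim1/n$. By (1) and (2), all the $U^j$ and $\varphi^j$ are then zero, so $R_n^\ell=u_n$ along any subsequence.

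Since $h_n$ is nondecreasing, for $t\geq4$ the lower bound is at least $\int_{t/2}^{t-1}\varphi_n\geq h_n(t)\log(4/3)$. For $t\leq4$ we have $h_n(t)\lesssim1/n$. By \eqref{two}, it follows that $f_n\lesssim u_n^*+1/n$ on $(0,1)$. Hence $\liminf\|u_n\|_Y>0$, and the remainder does not vanish in $Y$.

Finally, the function defined by $f(\e^{-dt})=\min(1+t,L)^{1/p'}$, with $L>1$, satisfies $\|f\|_{Z_\infty}=1$ and $\log L\leq\|f\|_{Z_p}^p<\infty$. So \eqref{Y} fails for $Y=Z_p$.
\end{proof}

\subsection{The excluded cases}\label{limits}

\subsubsection*{Identity \eqref{pyth} for $p\neq2$}
Let $\varphi:=\one_{(0,1)}$ and $\chi_n(s):=\varphi(s)\operatorname{sgn}\sin(2\pi ns)$. Set $R_n:=g_{\alpha_n,\chi_n}$ and $u_n:=g_{\alpha_n,\varphi}+R_n$. We have $|\int_0^s\chi_n|\leq\min(s,1/n)\leq n^{-1/p}s^{1/p'}$. If $\alpha_n$ grows fast enough, Proposition \ref{moser} shows that $R_n\to0$ in $Z_\infty$, and \eqref{model} gives
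$$\|Ag_{\alpha_n,\varphi}\|_p^p\to K_A,\qquad\|AR_n\|_p^p\to K_A,\qquad\|Au_n\|_p^p\to2^{p-1}K_A .$$
The energies add up only if $p=2$.

\subsubsection*{The case $r=\infty$}
The sequence $u_n(x):=\e^{inx_1}\Theta(x)$ is bounded in $B^0_{\infty,p}$, and $\mu(u_n)\to0$. So it has no nonzero profile. Yet $u_n^*=\Theta^*$ for all $n$.

\subsubsection*{The case $p=\infty$}
Here $p'=1$, the norm of $B$ is $\|\cdot\|_*$, and the profiles are bounded functions. Let $z_1,z_2,\dots$ be distinct points of the unit ball, and for $n\geq3$ let
$$u_n(x):=\sum_{i=1}^n\int_{n^i}^{2n^i}\Theta(\e^t(x-z_i))\,dt .$$
The intervals of integration are disjoint, so $\|u_n\|_*\lesssim1$ and $\|u_n\|_r\to0$. In particular all the $U^j$ are zero. For fixed $i$ and $t=2n^i+1$, we have $S_tu_n(z_i)=n^i+O(n^{i-1})$. On the other hand, for all $t$,
$$|S_tg_{\alpha,\varphi}(x)|\lesssim\|\varphi\|_\infty\int_0^\infty\frac{d\tau}{1+\e^\tau|x|},$$
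which is bounded away from $x=0$. Given $\ell$ cores, for each $n$ one of the points $z_1,\dots,z_{\ell+1}$ lies at distance at least $c_\ell>0$ from all of them. By \eqref{two}, subtracting any $\ell$ elementary concentrations from $u_n$ leaves a remainder with $\liminf_n\|R_n^\ell\|_{Z_\infty}\geq1/2$.

\end{document}
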